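# Exact Time-Crystal Boundary in the Driven Transverse Field Ising Model under Quasiperiodic Modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kicked transverse field Ising chain with quasiperiodic couplings, for which numerical work has indicated a $Z_2$ time crystal. We prove that the infinite chain shows undamped period doubling at every site, at infinite temperature. This holds for every Diophantine frequency, including the golden mean, and for an explicit full-measure set of modulation phases. For a two-parameter family of modulations we obtain the exact boundary of the time crystal, which lies strictly inside the region with a $\pi$ Majorana edge mode. For sinusoidal couplings we obtain the boundary asymptotically at small amplitude. We also show that localization does not suffice: at mirror-symmetric phases every excitation is localized, yet the order vanishes.

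## I. Introduction

A discrete time crystal is a periodically driven system whose local observables oscillate forever at a multiple of the driving period [1,2]. In the standard picture, localization produces dressed spins that flip exactly once per period and overlap with the physical spins [3].

Quasiperiodic couplings provide localization without randomness. Chandran and Laumann studied the resulting order in excited states of the static Ising chain [4]. Liang, Fazio and Chesi [5] considered the driven chain. They derived the boundaries for Majorana edge modes, found a fully localized region numerically, and inferred a time crystal from it, with support from finite-size correlation functions. Their numerics also suggested that the phase of the modulation is irrelevant.

Much is known rigorously about the one-particle problem. Localization holds for the almost Mathieu operator [6] and for even potentials of acceleration one [7]. A special case of our model is the unitary almost Mathieu operator, whose spectral transition is understood [8,9]. Reflection symmetry is known to obstruct localization, or its uniformity [10–12]. These results do not decide whether there is a time crystal. The order parameter is an infinite Jordan–Wigner string, so it depends on all fermionic modes at once.

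In this work we prove that the time crystal of Ref. [5] exists and that its lifetime in a finite chain is at least exponential in the length. We locate its boundary exactly in a solvable family, and we show that the order does depend on the modulation phase.

Section II defines the model. Section III states and proves the results, and Sec. IV summarizes them. Two technical arguments are given in the appendices.

## II. Model

With both driving steps of unit duration, the Floquet operator is

$$U_F=U_1U_2,\qquad U_1=e^{-i\sum_jJ_j\sigma^x_j\sigma^x_{j+1}},\qquad U_2=e^{-ib\sum_j\sigma^z_j},\qquad J_j=J(\theta+jQ).$$

The function $J$ is even, real analytic and 1-periodic, with values in $(0,\pi/2)$. This is the weak modulation regime, in which no bond is broken. The frequency is Diophantine: $\|nQ\|\ge c|n|^{-\tau}$ for $n\neq0$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Positive constants $c,C$ may change from line to line.

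We consider two modulations in particular:

$$J(\theta)=J_0+A_J\cos2\pi\theta,\qquad 0<A_J<J_0<\tfrac\pi2-A_J,\tag{1}$$

$$\cos 2J(\theta)=c_0+c_1\cos2\pi\theta,\qquad c_1>0,\quad |c_0|+c_1<1.\tag{2}$$

The first is the model of Ref. [5], whose phase is $\varphi_J=2\pi\theta+\pi/2$. The second agrees with it to first order in the amplitude.

Local operators on the infinite chain, with the normalized trace inner product, complete to a Hilbert space. Heisenberg evolution over one period is a unitary $\mathcal U$ on this space. We define

$$C_j(n)=\langle\sigma^x_j,\mathcal U^n\sigma^x_j\rangle,\qquad m_j=\lim_{t\to\infty}\frac1t\sum_{n=0}^{t-1}(-1)^nC_j(n),\qquad W_j=\lim_{t\to\infty}\frac1t\sum_{n=0}^{t-1}C_j(n)^2 .$$

By the spectral theorem, $m_j$ is the weight of $\sigma^x_j$ in the eigenspace $\mathcal U=-1$, and $W_j$ is the sum of the squared weights in all eigenspaces. Thus $m_j>0$ means period doubling for infinite time, while $W_j=0$ excludes persistent oscillation at every frequency.

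### A. Symmetries of the Floquet operator

The replacement $b\to\pi/2-b$ multiplies $C_j(n)$ by $(-1)^n$, so we take $\pi/4\le b<\pi/2$. Conjugation by $U_1^{1/2}$ fixes every $\sigma^x_j$. We may therefore define $\mathcal U$ using the symmetric operator $U_1^{1/2}U_2U_1^{1/2}$.

We call $\theta$ a *mirror phase* if $2\theta+n_*Q\in\mathbb Z$ for some integer $n_*$. In that case $J_{n_*-j}=J_j$. We call $\theta$ *nonresonant* if $\|2\theta+nQ\|\ge c(1+|n|)^{-s}$ for all $n\in\mathbb Z$ and some $c,s>0$. Mirror phases are dense, and nonresonant phases have full measure.

### B. Majorana representation

On a finite open chain, put $\gamma_{2j}=(\prod_{i<j}\sigma^z_i)\sigma^x_j$ and $\gamma_{2j+1}=(\prod_{i<j}\sigma^z_i)\sigma^y_j$. Assign the modes $p_j=\gamma_{2j+1}$ and $q_j=\gamma_{2j+2}$ to bond $j$. Half a coupling step and a full field step act as

$$\begin{aligned}X:&\quad p_j\mapsto p_j\cos J_j-q_j\sin J_j,&& q_j\mapsto q_j\cos J_j+p_j\sin J_j,\\ Y:&\quad p_j\mapsto p_j\cos2b+q_{j-1}\sin2b,&& q_{j-1}\mapsto q_{j-1}\cos2b-p_j\sin2b .\end{aligned}$$

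On the infinite chain, in the order $(q,p)$, one period is the orthogonal operator

$$O=XYX=\begin{pmatrix}H&-T^{\mathsf T}\\T&H'\end{pmatrix}.$$

The blocks are tridiagonal, and $H,H'$ are symmetric. Their entries are

$$\begin{gathered}H_{jj}=H'_{jj}=v_j=\cos2b\cos2J_j,\qquad T_{jj}=\cos2b\sin2J_j,\\ H_{j,j+1}=a_j=\sin2b\cos J_j\sin J_{j+1},\qquad H'_{j,j+1}=\sin2b\sin J_j\cos J_{j+1},\\ T_{j+1,j}=-\sin2b\cos J_j\cos J_{j+1},\qquad T_{j,j+1}=\sin2b\sin J_j\sin J_{j+1}.\end{gathered}$$

Orthogonality of $O$ gives

$$TH=H'T,\qquad T^{\mathsf T}T=1-H^2,\qquad TT^{\mathsf T}=1-H'^2 .\tag{3}$$

The reflection $j\to-j$ maps $H'(\theta)$ to $H(-\theta)$. The spectrum of $H(\theta)$ does not depend on $\theta$.

On a finite chain, the ordered Majorana monomials form an orthonormal basis of operators. This identifies operators with the exterior algebra of the modes, and $\mathcal U$ with the exterior power of the one-particle evolution. Up to a phase, $\sigma^x_j$ is the wedge product $\Omega$ of all modes up to and including $q_{j-1}$.

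From now on we fix $j$. We write $P$ for the projection onto the bonds $i<j$, for one or both species of modes, and $P^\perp=1-P$.

## III. Main Results

We call the chain **ordered** if both of the following hold.

**(O1)** For every nonresonant $\theta$, we have $m_j>0$ at every site. Moreover, in the open chain of $2N+1$ sites centered at $j$, with $N$ large, the amplitude

$$\frac1t\sum_{|n|<t}\Big(1-\frac{|n|}t\Big)(-1)^nC_j(n)\tag{4}$$

exceeds a positive constant, independent of $N$, for all $t\le e^{cN}$.

**(O2)** For every mirror phase, $H$ has a complete set of exponentially decaying eigenvectors, but $W_j=0$ for all $j$. Also, $W_j=0$ for all $j$ on a dense $G_\delta$ set of phases.

We call the chain **melted** if, for almost every $\theta$, $W_j=0$ for all $j$.

**Theorem 1.** *For the modulation (2), let*

$$\kappa_\pm=\frac{1\pm c_0+\sqrt{(1\pm c_0)^2-c_1^2}}{c_1}.$$

*The chain is ordered if $\tan b>\sqrt{\kappa_+\kappa_-}$, and it is melted if $\tan b\le\sqrt{\kappa_+\kappa_-}$.*

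For $c_0=0$, the condition for order is simply $\sin2b<c_1$.

**Theorem 2.** *Consider the modulation (1).*

*(a) For all admissible $J_0,A_J$, there is $b_0<\pi/2$ such that the chain is ordered for $b_0<b<\pi/2$.*

*(b) Fix $J_0$ and $0<\epsilon<1$. For all sufficiently small $A_J$, the chain is ordered if $\cot b\le(1-\epsilon)A_J$, and it is melted if $\cot b\ge(1+\epsilon)A_J$.*

In the notation of Ref. [5], $\varphi_J=0$ is nonresonant and $\varphi_J=\pi/2$ is a mirror phase. In the ordered region, the couplings $J_0+A_J\sin2\pi Qj$ therefore give a time crystal, while $J_0+A_J\cos2\pi Qj$ do not. This is an infinite-time distinction, since each $C_j(n)$ is continuous in $\theta$.

Sections III A–E prove a criterion for general $J$, and Sec. III F applies it.

### A. Majorana edge modes

According to Ref. [5], the half-infinite chain has a $\pi$ edge mode and no zero mode when

$$\ln\tan b>\Big|\int_0^1\ln\cot J(\theta)\,d\theta\Big|.\tag{5}$$

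We need three consequences of this inequality. Switching off the field on site $j$ makes $O$ commute with $P$. Let $O_L$ be the resulting orthogonal operator on $\operatorname{Ran}P$.

**Lemma 1.** *Assume (5). Then:*

1. *The points $\pm1$ lie outside the spectra of $H$, $H'$ and $O$, and $T$ is invertible.*
2. *$PTP$ is Fredholm of index zero on $\operatorname{Ran}P$.*
3. *$-1$ is an isolated eigenvalue of $O_L$ of odd multiplicity.*

*Proof.* Let $e_i$ be the standard basis. Direct multiplication gives $1+H=2\alpha^{\mathsf T}\alpha$ and $1-H=2\beta^{\mathsf T}\beta$, where

$$\alpha e_i=\sin b\sin J_i\,e_i+\cos b\cos J_i\,e_{i+1},\qquad \beta e_i=\cos b\sin J_i\,e_i-\sin b\cos J_i\,e_{i+1}.$$

Factor the $\sin b$ term out of each operator. What remains is the identity plus a weighted shift. By unique ergodicity, these shifts have spectral radii $\cot b\,\exp(\pm\int\ln\cot J)$, and both are less than one by (5). Hence $\alpha$ and $\beta$ are invertible. Reflection gives the claim for $H'$. Equation (3) gives it for $T$, and $O+O^{\mathsf T}=2(H\oplus H')$ gives it for $O$.

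Now increase $b$ to $\pi/2$. Part 1 remains true along this path. Since $[T,P]$ has finite rank, $PTP$ stays Fredholm. At the endpoint it is diagonal and invertible, which proves part 2.

Switching off one field is a finite-rank perturbation, so $-1$ stays outside the essential spectrum of $O_L$ along the path. Nonreal eigenvalues occur in conjugate pairs, so the parity of $\dim\ker(O_L+1)$ is constant. At $b=\pi/2$, $O_L$ has eigenvalues $-e^{\pm2iJ_i}\ne-1$ on each bond $i<j-1$, and it is a reflection on bond $j-1$. The multiplicity there is one. ∎

### B. Localization of excitations

Write $v_n=v(\theta+nQ)$ and $a_n=a(\theta+nQ)$. For a solution of $Hu=Eu$, put $\mathbf u_n=(u_n,a_{n-1}u_{n-1})^{\mathsf T}$. Then $\mathbf u_{n+1}=M(\theta+nQ)\mathbf u_n$, where

$$M=\frac1a\begin{pmatrix}E-v&-1\\a^2&0\end{pmatrix},\qquad\det M=1.\tag{6}$$

Let $M_k(\theta)=M(\theta+(k-1)Q)\cdots M(\theta)$, and define

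$$L(E,y)=\lim_{k\to\infty}\frac1k\int_0^1\ln\|M_k(\theta+iy)\|\,d\theta .$$

We work in a strip where $J$ is analytic and $\sin2J\ne0$. The function $L$ is even and convex in $y$. We use two known facts about cocycles over an irrational rotation.

- The top Lyapunov exponent is continuous on analytic matrix cocycles, including noninvertible ones [13, Theorem 1.5].
- For a continuous cocycle, $k^{-1}\ln\sup_\theta\|M_k(\theta)\|$ converges to that exponent [14].

Our localization hypothesis is that, for some $y>0$ inside the strip,

$$L(E,0)>0\quad\text{and}\quad L(E,y)<L(E,0)+3\pi y\qquad\text{for all }E\text{ in the spectrum.}\tag{7}$$

The next argument adapts the interpolation method of Jitomirskaya [6]. Han and Schlag [7] proved localization of even Schrödinger operators under a corresponding hypothesis. Here we need a Jacobi version with bounds that are uniform over eigenvectors.

Given $\gamma>0$, call $n$ a *$k$-peak* of a nonzero real solution $u$ if $\|\mathbf u_i\|\le e^{\gamma k}\|\mathbf u_n\|$ for all $|i-n|\le k$.

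**Lemma 2.** *Assume (5) and (7). There is $\gamma>0$ such that the following hold for all $k\ge k_0(\theta)$, all $E$ in the spectrum, and all $u$.*

1. *If $\theta$ is nonresonant, there are no two $k$-peaks $n_0,n\in[-k^2,k^2]$ with $|n-n_0|>k$.*
2. *If $\theta$ is a mirror phase and $n_0=0$ is a $k$-peak, there is no $k$-peak $n$ with $2k<|n|\le k^2$.*

*Proof.* Write $L=L(E,0)$. By continuity and compactness, there is $\delta>0$ such that $L\ge\delta$ and $L(E,y)\le L+3\pi y-\delta$ on the spectrum. Put

$$\rho=\min\{1/4,\ \delta/(12\pi y)\},\qquad\gamma=\rho\delta/4 .$$

The two facts above, with compactness and submultiplicativity, give

$$\|M_k(x+iy')\|\le Ce^{k(L(E,y')+\gamma)},\qquad y'\in\{0,\pm y\},$$

uniformly in real $x$ and in $E$.

If $B_1,B_2\in SL(2,\mathbb R)$ and $e$ is a unit vector, inserting $1=ee^{\mathsf T}+e^\perp e^{\perp\mathsf T}$ between the two matrices gives

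$$\|B_2B_1\|\le\|B_2e\|\,\|B_1\|+\|B_2\|\,\|B_1^{-1}e\| .$$

Apply this at a $k$-peak $n$, with $e$ parallel to $\mathbf u_n$. For $\rho k\le i\le(1-\rho)k$ we obtain

$$\|M_k(x)\|\le Ce^{\gamma k+(1-\rho)k(L+\gamma)}\le Ce^{k(L-\rho\delta/2)}\qquad\text{at }x=\theta+(n-i)Q.\tag{8}$$

By (3), the sequence $\tilde u_i=(Tu)_{-i}$ solves $H(-\theta)\tilde u=E\tilde u$. The matrix $T$ is tridiagonal, $T^{\mathsf T}Tu=(1-E^2)u$, and $1-E^2$ is bounded below by Lemma 1. Hence $\|\tilde{\mathbf u}_{-i}\|$ and $\|\mathbf u_i\|$ are uniformly comparable. It follows that (8) also holds at $x=-\theta-(n+i)Q$.

Two peaks as in the statement therefore give (8) on three orbit segments:

$$\theta+(n_0-i)Q,\qquad\theta+(n-i)Q,\qquad-\theta-(n+i)Q,\qquad\rho k\le i\le(1-\rho)k.$$

These $3(1-2\rho)k+O(1)$ points are separated by at least $k^{-C}$ modulo one. In case 1 this follows from the arithmetic conditions on $Q$ and $\theta$. In case 2 the third segment is $\theta+(n_*-n-i)Q$. The three index sets are then disjoint for $k>|n_*|$, and the condition on $Q$ suffices.

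The interpolation bound of Appendix A now gives

$$e^{kL}\le\sup_{x\in\mathbb R}\|M_k(x)\|\le e^{o(k)}\Big[e^{k(L-\rho\delta/2)}+e^{k(L(E,y)+\gamma-3\pi(1-2\rho)y)}\Big].$$

The last exponent is at most $k(L-\delta/4)$, so this is impossible for large $k$. ∎

Let $\theta$ be nonresonant or a mirror phase, and let $u$ be polynomially bounded. The origin is a $k$-peak for all large $k$. For large $|n|$, Lemma 2 with $k=\lfloor|n|/4\rfloor$ shows that $n$ is not a $k$-peak. Hence $\|\mathbf u_n\|\le C|n|^Ce^{-\gamma|n|/4}$. By Shnol's theorem, $H$ has a complete orthonormal set of exponentially decaying real eigenvectors $u^s$. The eigenvalues are simple, because the Wronskian is constant.

For nonresonant $\theta$ we get more. Let $n_s$ maximize $\|\mathbf u^s_n\|$, so that $n_s$ is a $k$-peak for every $k$. Taking $k=\lfloor|n-n_s|/2\rfloor$ in Lemma 2 gives

$$|u^s_n|\le Ce^{-\gamma|n-n_s|/2}\qquad\text{whenever }|n-n_s|\ge|n_s|/2,\tag{9}$$

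with $C$ independent of $s$. For large $R$, each eigenvector with $|n_s|\le R$ has at least half its weight in $[-2R,2R]$. There are thus at most $2(4R+1)$ such eigenvectors.

### C. Long range magnetic order of excitations

To dress the string $\sigma^x_j$, we replace the modes to the left of $j$ by an invariant family of modes. The main point is that the overlap with the bare string cannot vanish at any site. Let $\chi_N$ project onto the bonds within distance $N$ of $j$.

**Lemma 3.** *Assume (5) and (7), and let $\theta$ be nonresonant. There is a real Hilbert–Schmidt operator $K:\operatorname{Ran}P\to\operatorname{Ran}P^\perp$ whose graph is invariant under $O$ and $O^{\mathsf T}$. It satisfies*

$$\|K-\chi_NK\chi_N\|_{\rm HS}\le Ce^{-cN}.\tag{10}$$

*Proof.* Let $V$ be the closed span of the $u^s$ with $n_s<j$, and let $\Pi_V$ be its projection. Then $(\Pi_V-P)u^s$ equals $P^\perp u^s$ if $n_s<j$, and $-Pu^s$ otherwise. For all but finitely many $s$, (9) applies on the whole support of this vector. Summing over $s$ with the counting bound shows that $\Pi_V-P$ is Hilbert–Schmidt and that

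$$\|(1-\chi_N)(\Pi_V-P)\|_{\rm HS}\le Ce^{-cN}.\tag{11}$$

In particular, $P:V\to\operatorname{Ran}P$ is Fredholm. Adding or removing one eigenvector changes its index by one and preserves (11). We modify $V$ in this way until the index is zero.

We claim that $P:V\to\operatorname{Ran}P$ is then invertible. This is an analogue of Coburn's lemma for Toeplitz operators [15]. If the claim fails, both the kernel and the cokernel are nonzero. There are then nonzero vectors $f\in V$, supported on $i\ge j$, and $h\in V^\perp$, supported on $i<j$. Let $i_1$ be the leftmost point of the support of $f$, and $i_0$ the rightmost point of the support of $h$. Since $H$ is tridiagonal,

$$\langle h,H^{i_1-i_0}f\rangle=h_{i_0}f_{i_1}\prod_{i=i_0}^{i_1-1}a_i\ne0 .$$

But $H^{i_1-i_0}f\in V$, so this inner product is zero. This contradiction proves the claim.

The normalized vectors $Tu^s$ form an eigenbasis of $H'$. They obey (9) up to a shift by one site, so the projection onto $TV$ also obeys (11). Up to finite rank, $PT|_V$ equals $(PTP)(P|_V)$. By Lemma 1, $P:TV\to\operatorname{Ran}P$ therefore has index zero. The preceding argument, applied to $H'$, shows that it is invertible.

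Thus $V\oplus TV$ is the graph of a bounded operator $K$. By (3), this subspace is invariant under $O$ and $O^{\mathsf T}$. Let $\Pi$ be its projection and put $\Delta=\Pi-P$. Then

$$K=P^\perp\Delta P\,(P\Pi P)^{-1}=(P^\perp-KP)\Delta P .$$

The first expression shows that $K$ is Hilbert–Schmidt and bounds $(1-\chi_N)K$ through (11). The second bounds $K(1-\chi_N)$. ∎

### D. $Z_2$ time crystal order

We use the standard description of a subspace by a semi-infinite wedge [16]. First let $K:\operatorname{Ran}P\to\operatorname{Ran}P^\perp$ be any real matrix with finitely many nonzero entries. On a long finite chain, form $\Omega_K$ by replacing each factor $e$ of $\Omega$ by $e+Ke$. Fix the phase by $\Omega_0=\sigma^x_j$.

The result is $\sigma^x_j$ times an even local polynomial in Majorana operators. It is therefore a local spin operator, independent of the chain length. The Gram formula gives

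$$\langle\Omega_K,\Omega_{K'}\rangle=\det(1+K^{\mathsf T}K').\tag{12}$$

Hence $\|\Omega_K-\Omega_{K'}\|^2\le C\|K-K'\|_{\rm HS}$ on bounded sets, and $\Omega_K$ extends continuously to all Hilbert–Schmidt $K$.

Put $Z=PO(1+K)$, acting on $\operatorname{Ran}P$. The difference $Z-O_L$ has rank at most one. If $Z$ is invertible, then $O(1+K)=(1+K')Z$ with $K'=P^\perp O(1+K)Z^{-1}$. Taking wedge products gives

$$\mathcal U\,\Omega_K=\det(O_L^{-1}Z)\,\Omega_{K'}.\tag{13}$$

For finitely supported $K$ this is an identity on a finite chain, where $O_L$ is a product of rotations and has determinant one. It extends to Hilbert–Schmidt $K$ by continuity.

Now take $K$ from Lemma 3. Then $Z$ is similar to the restriction of $O$ to the graph of $K$, and $K'=K$. So $\mathcal U\Omega_K=\lambda\Omega_K$, with $\lambda=\det(O_L^{-1}Z)$ real. Unitarity forces $\lambda=\pm1$.

To find the sign, consider

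$$d(z)=\det\big[(O_L-z)(Z-z)^{-1}\big],\qquad z\le0 .$$

By Lemma 1, $Z-z$ is invertible for all $z\le0$. Thus $d$ is real analytic there, and $d(z)\to1$ as $z\to-\infty$. By the Weinstein–Aronszajn formula [17], the zeros of $d$ are the eigenvalues of $O_L$, with their multiplicities. The only zero on this half-line is $z=-1$, and its order is odd by Lemma 1. Therefore $1/\lambda=d(0)<0$, and

$$\mathcal U\,\Omega_K=-\Omega_K .$$

This is the dressed spin that flips exactly once per period. By (12), $\langle\Omega_K,\sigma^x_j\rangle=1$. Consequently

$$m_j\ \ge\ \frac1{\det(1+K^{\mathsf T}K)}\ >\ 0 .\tag{14}$$

For the finite chain, normalize the operator obtained from $\chi_{N-5}K\chi_{N-5}$ and call it $\Phi_N$. One period acts on $\Phi_N$ exactly as it does on the infinite chain. By (10), the finite-chain evolution $\mathcal U_N$ satisfies

$$\|\mathcal U_N\Phi_N+\Phi_N\|\le Ce^{-cN}.$$

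The amplitude (4) equals $\|t^{-1}\sum_{n=0}^{t-1}(-\mathcal U_N)^n\sigma^x_j\|^2$. Testing against $\Phi_N$ shows that its square root is at least

$$|\langle\Phi_N,\sigma^x_j\rangle|-Cte^{-cN}.$$

The overlap converges to $\det(1+K^{\mathsf T}K)^{-1/2}$. After decreasing $c$, this proves (O1) under (5) and (7).

### E. Absence of order

The following necessary condition uses neither (5) nor (7).

**Lemma 4.** *If $W_j>0$, there is a bounded operator $D$ that commutes with $H$ and for which $D-P$ is compact.*

*Proof.* Let $\mathcal F$ be the closed span of the wedges obtained from $\Omega$ by exchanging finitely many modes. It contains $\sigma^x_j$ and is invariant under $\mathcal U^{\pm1}$. If $W_j>0$, it contains a unit eigenvector $\Psi$ of $\mathcal U$.

Let $c^\dagger(f)$ and $c(h)$ denote exterior multiplication and contraction. For finitely supported $f$ and $h$, the product $c^\dagger(f)c(h)$ acts on $\mathcal F$ with norm at most $\|f\|\|h\|$. Define the one-body density matrix by

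$$\langle h,D_\Psi f\rangle=\langle\Psi,c^\dagger(f)c(h)\Psi\rangle .$$

Conjugation by $\mathcal U$ replaces $f,h$ by $Of,Oh$. Since $\Psi$ is an eigenvector, $D_\Psi$ commutes with $O$, and hence with $H\oplus H'$.

For a normalized finite combination $\Psi'$ of the spanning wedges, $D_{\Psi'}-P$ has finite rank. Also $\|D_\Psi-D_{\Psi'}\|\le2\|\Psi-\Psi'\|$. Thus $D_\Psi-P$ is compact. Take $D$ to be the $qq$ block of $D_\Psi$. ∎

**Mirror phases.** Assume (5) and (7), and let $\theta$ be a mirror phase. The reflection $\mathsf R:i\mapsto n_*-i$ satisfies $\mathsf RH'=H\mathsf R$. So $\mathsf RT$ is invertible and commutes with $H$.

Suppose that $W_j>0$. By Sec. III B, $H$ has simple pure point spectrum. The operators $D$ and $\mathsf RT$ are then both diagonal in its eigenbasis, so they commute. Modulo compact operators, we have $D\equiv P$, $TP\equiv PT$ and $\mathsf RP\equiv(1-P)\mathsf R$. This gives

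$$0=[\mathsf RT,D]\equiv(1-2P)\mathsf RT .$$

The right side is invertible and cannot be compact. Hence $W_j=0$ for every $j$.

The numbers $C_j(n)^2$ are the Fourier coefficients of a positive measure whose atom at zero is $W_j$. So $W_j$ is the infimum of their Fejér means, each of which is continuous in $\theta$. The set on which all $W_j$ vanish is therefore a $G_\delta$. It contains the mirror phases, so it is dense. This proves (O2).

**Continuous spectrum.** Suppose that $H(\theta)$ has no eigenvalues for almost every $\theta$. Take such a $\theta$, and assume that $W_j>0$ for some $j$.

By the RAGE theorem, the time average of $e^{iHt}Be^{-iHt}$ tends strongly to zero for every compact $B$. Hence $D$ is the strong limit of the time average of $e^{iHt}Pe^{-iHt}$. This limit does not depend on the position of the cut defining $P$.

For arbitrary $\theta$, let $\phi(\theta)$ be the upper limit of the time-averaged probability that a particle started at $0$ is found on $i<0$. This is a bounded measurable function. For the phase under consideration, $\phi(\theta+nQ)=D_{nn}$. Since $D-P$ is compact, this tends to $0$ as $n\to+\infty$ and to $1$ as $n\to-\infty$. But the forward and backward ergodic averages of $\phi$ agree almost everywhere, so such phases form a null set.

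We have proved the following criterion.

**Proposition.** *The chain is ordered if (5) and (7) hold. It is melted if $H(\theta)$ has no eigenvalues for almost every $\theta$.*

### F. Phase boundaries

Let $\tilde L(E,y)$ be the exponent of the matrix $aM$ in (6). The mean of $\ln|a(\theta+iy)|$ is affine and even in $y$, and hence constant. Therefore

$$L(E,y)=\tilde L(E,y)-\int_0^1\ln a(\theta)\,d\theta .$$

**Proof of Theorem 1.** With $w_n=e^{2\pi i(\theta+nQ)}$, we have

$$1\pm\cos2J_n=\tfrac12c_1\kappa_\pm|1\pm w_n/\kappa_\pm|^2,\qquad\kappa_\pm>1 .$$

It follows that

$$a_n=g\,|1+w_n/\kappa_+|\,|1-w_{n+1}/\kappa_-|,\qquad g=\tfrac14c_1\sin2b\,\sqrt{\kappa_+\kappa_-},\tag{15}$$

and that $\int\ln a=\ln g$. Condition (5) becomes

$$\tan b>\max(r,1/r),\qquad r=\sqrt{\kappa_-/\kappa_+}.\tag{16}$$

Suppose that $\tan b>\sqrt{\kappa_+\kappa_-}$, which implies (16). We use Herman's argument [18]. The upper left entry of the $n$-step product of $aM$ is a trigonometric polynomial of degree $n$. Its top coefficient has modulus $(c_1/2)^n|d_n|$, where

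$$d_{n+1}=-\cos2b\,d_n+\tfrac14\sin^22b\,d_{n-1},\qquad d_0=1,\quad d_1=-\cos2b .$$

The solution is $d_n=(\sin^2b)^{n+1}-(-\cos^2b)^{n+1}$. Jensen's formula gives $\tilde L(E,0)\ge\ln(\frac12c_1\sin^2b)$, and so

$$L(E,0)\ge\ln\frac{\tan b}{\sqrt{\kappa_+\kappa_-}}>0 .$$

The matrix $aM$ is entire in $\theta$, and $\tilde L(E,y)\le2\pi y+C$ for $y\ge0$. Convexity then gives $\tilde L(E,y)\le\tilde L(E,0)+2\pi y$. Thus (7) holds and the chain is ordered.

If $\tan b\le\sqrt{\kappa_+\kappa_-}$, Appendix B shows that $H(\theta)$ has no eigenvalues for all but countably many $\theta$. The chain is therefore melted. ∎

Since $\sqrt{\kappa_+\kappa_-}>\max(r,1/r)$, there is always an interval of fields with a $\pi$ edge mode and no bulk time crystal. For $c_0=0$, the threshold agrees with the one-particle transition found in Ref. [8].

**Proof of Theorem 2(a).** Choose $y>0$ with $A_J\cosh2\pi y<\min(J_0,\pi/2-J_0)$. At $b=\pi/2$ we have $a=0$, and

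$$\tilde L(E,y)=\int_0^1\ln|E+\cos2J(\theta+iy)|\,d\theta .$$

The function $\cos2z$ is injective on $0<\operatorname{Re}z<\pi/2$. Hence $E+\cos2J(\theta)$ has at most two zeros per period in $|\operatorname{Im}\theta|\le y$. Jensen's formula gives $\tilde L(E,y)\le\tilde L(E,0)+2\pi y$.

Continuity of the exponent, uniformly for $E\in[-1,1]$, gives the second inequality in (7) for $b$ near $\pi/2$. In this limit $\tilde L(E,0)$ stays bounded, while $\int\ln a\to-\infty$. So $L(E,0)>0$. Condition (5) also holds for $b$ near $\pi/2$. ∎

**Proof of Theorem 2(b), ordered side.** Write $\cot b=\kappa A_J$, with $0<\kappa\le1-\epsilon$. Subtract $\cos2b\cos2J_0$ from $H$ and divide by $A_J\sin2J_0$. This only reparametrizes the energy in $L$. Uniformly on a fixed strip, the potential and hopping become

$$v=2\cos2\pi\theta+O(A_J),\qquad a=\kappa\,(1+O(A_J)).$$

At $A_J=0$, the argument used for Theorem 1 gives $\tilde L(E,0)\ge0$ and $\tilde L(E,y)\le\tilde L(E,0)+2\pi y$. This holds for all $\kappa\in[0,1-\epsilon]$. By continuity on the compact set of parameters and rescaled energies, the second inequality in (7) holds for small $A_J$. Moreover,

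$$L(E,0)\ge-\ln(1-\epsilon)-o(1)>0 .$$

Condition (5) holds because $\tan b\ge1/A_J$. ∎

For the melted side we use three further results.

- The slopes of $L(E,y)$ in $y$ lie in $2\pi\mathbb Z$. If $L(E,0)>0$ and the slope at $0^+$ vanishes, then $E$ is outside the spectrum [19].
- For hopping $1$ and potential $2\lambda\cos2\pi\theta$, one has $L(E,y)=\max\{L(E,0),\ \ln\lambda+2\pi|y|\}$ [19].
- Suppose that $L(E,y)=0$ for all small $y$. Then the cocycle can be analytically conjugated arbitrarily close to a constant, on a fixed strip [20]. If in addition $Q$ is Diophantine and the rotation number is Diophantine with respect to $Q$, it is analytically conjugate to a constant rotation [21].

**Proof of Theorem 2(b), melted side.** Subtract the same constant from $H$ and divide by $\frac12\sin2b\sin2J_0$. The hopping becomes $1+O(A_J)$. The potential becomes $2\lambda\cos2\pi\theta+O(A_J)$, where

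$$0\le\lambda=A_J(\tan b-\cot b)\le1/(1+\epsilon).$$

Take $2\pi y=\ln(1+\epsilon)$. Without the error terms, $L(E,y)=L(E,0)$ for every real $E$. By continuity, for small $A_J$ we have $L(E,y)<L(E,0)+2\pi y$ on the spectrum. Convexity and quantization make the slope at $0^+$ zero. It follows that $L(E,y')=0$ for all small $y'$ and all $E$ in the spectrum.

The rotation number is $(1-\mathcal N(E))/2$, where $\mathcal N$ is the integrated density of states, which is continuous. It is therefore Diophantine with respect to $Q$ for $d\mathcal N$-almost every $E$. At these energies the transfer matrices are uniformly bounded, so $E$ is not an eigenvalue for any phase. Since $d\mathcal N$ is the phase average of the spectral measures, $H(\theta)$ has no eigenvalues for almost every $\theta$. The Proposition completes the proof. ∎

## IV. Conclusions

We have proved that the driven quasiperiodic Ising chain has a $Z_2$ time crystal of infinite lifetime, with the lower bound (14) on its amplitude at every site. For the modulation (2), the exact boundary is $\tan b=\sqrt{\kappa_+\kappa_-}$, and the boundary itself is melted. For sinusoidal couplings it is $\cot b=A_J(1+o(1))$ as $A_J\to0$. The order survives at every nonresonant phase and vanishes at every mirror phase, although the excitations are localized in both cases.

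We have not treated strong modulation or perturbations that break integrability. For sinusoidal couplings of finite amplitude, the threshold $b_0$ in Theorem 2(a) is not explicit.

## Appendix A: Interpolation on a strip

Let $F$ be a 1-periodic matrix function, holomorphic on $|\operatorname{Im}z|\le y$. Let $x_1,\dots,x_\nu$ be the union of three segments of $Q$-orbits, each of length at most $k$. Assume that these points are separated by at least $k^{-C}$ modulo one. We show that

$$\sup_{x\in\mathbb R}\|F(x)\|\le e^{o(k)}\Big[\max_i\|F(x_i)\|+e^{-\pi\nu y}\sup_{|\operatorname{Im}z|=y}\|F(z)\|\Big],\tag{A1}$$

where $o(k)$ depends only on $Q$, $C$ and $y$.

Discard one point if necessary to make $\nu$ even, and put $p(z)=\prod_i2\sin\pi(z-x_i)$. Because $Q$ is Diophantine, there is $0<\sigma<1$ such that the number of points in any interval $I$ is $\nu|I|+O(k^{1-\sigma})$ [22].

Apply Koksma's inequality to the function $\ln\max\{|2\sin\pi x|,k^{-\sigma}\}$. Its mean is $O(k^{-\sigma})$ and its variation is $O(\ln k)$. So its sum over the points $x-x_i$ is $o(k)$, uniformly in real $x$. This gives

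$$|p(x)|\le e^{o(k)},\qquad\prod_{l\ne i}|2\sin\pi(x-x_l)|\le e^{o(k)} .$$

At $x=x_i$, the truncation affects $O(k^{1-\sigma})$ terms. By the separation assumption, each term with $l\neq i$ changes by $O(\ln k)$. Hence $|p'(x_i)|\ge e^{-o(k)}$.

On $|\operatorname{Im}z|=y$, the function $\ln|2\sin\pi z|$ is smooth and has mean $\pi y$. Therefore $|p(z)|=e^{\pi\nu y+o(k)}$ there.

The residue theorem on the cylinder $|\operatorname{Im}z|\le y$ gives

$$F(x)=\sum_iF(x_i)\frac{p(x)\,\pi\cot\pi(x-x_i)}{p'(x_i)}+\frac{p(x)}{2\pi i}\oint\frac{F(z)\,\pi\cot\pi(z-x)}{p(z)}\,dz .$$

Inserting the estimates above proves (A1).

## Appendix B: Absence of eigenvalues by duality

Consider the modulation (2) with $\tan b\le\sqrt{\kappa_+\kappa_-}$. We follow Delyon [23] below the threshold, and Avila, Jitomirskaya and Marx [24] at the threshold.

By (15), a diagonal gauge transformation replaces $a_n$ by $g(1+w_n/\kappa_+)(1-\bar w_{n+1}/\kappa_-)$. Suppose that $u\in\ell^2$ is an eigenvector in this gauge. Put

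$$z=e^{2\pi ix},\qquad f(x)=\sum_nu_nz^n,\qquad\mu=\frac{e^{2\pi iQ}}{\kappa_+\kappa_-}.$$

Then $f$ is a nonzero element of $L^2$, and

$$Ef(x)=\hat v(x)f(x)+w_0\,\hat h(x+Q)f(x+Q)+\bar w_0\,\overline{\hat h(x)}\,f(x-Q),\tag{B1}$$

where

$$\hat v=c_0\cos2b+2g\operatorname{Re}[(1-\mu)z],\qquad\hat h=\tfrac14c_1\sin2b\;\frac zr\Big(\frac rz+\cot b\Big)\Big(\frac rz-\tan b\Big).$$

Jensen's formula gives

$$\hat g:=\exp\int_0^1\ln|\hat h|\,dx=\tfrac14c_1\sin2b\,\max(\tan b,\,r,\,1/r).$$

Let $\hat M$ be the real matrix (6) with potential $\hat v(x)$ and hopping $|\hat h(x+Q)|$. Consider the $n$-step product without the scalar prefactors. Its upper left entry is a trigonometric polynomial of degree $n$. Up to a phase, its top coefficient is $\hat d_n$, where

$$\hat d_{n+1}=-g(1-\mu)\hat d_n+g^2\mu\,\hat d_{n-1},\qquad\hat d_n=(-g)^n\,\frac{1-(-\mu)^{n+1}}{1+\mu}.\tag{B2}$$

**Below the threshold.** Here $g>\hat g$. By (B2) and Jensen's formula, the exponent of $\hat M$ is at least $\ln(g/\hat g)>0$.

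For almost every $x$, the sequence $w_0^nf(x+nQ)$ solves the recurrence of $\hat M$, up to gauge phases. By Oseledets' theorem, it either grows exponentially in some direction or decays exponentially in both. Each case contradicts the ergodic theorem, since the averages of $|f(x+nQ)|^2$ in both directions tend to $\|f\|_2^2\in(0,\infty)$.

**At the threshold.** Here $g=\hat g$ and $\cot b<r<\tan b$. Thus $\hat h$ has no real zeros and has winding number zero, so $\ln\hat h$ is analytic and periodic. Since $Q$ is Diophantine, $\ln\hat h$ is a constant plus a continuous coboundary. This has two consequences.

First, $\prod_{i=1}^n|\hat h(x+iQ)|=g^n(1+o(1))$, uniformly in $x$, as $\|nQ\|\to0$.

Second, a gauge transformation of $f$ makes the phase of $\hat h$ in (B1) a constant $\phi_0$. We obtain a nonzero vector function $\mathbf f\in L^2$ with

$$\hat M(x)\mathbf f(x)=e^{i\vartheta}\mathbf f(x+Q),\qquad\vartheta=2\pi\theta+\phi_0 .$$

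The matrix $G=(\mathbf f,\bar{\mathbf f})$ has an invariant determinant, which is therefore constant. If it vanishes, then $\bar{\mathbf f}=\zeta\mathbf f$ with $|\zeta|=1$ and $\zeta(x+Q)=e^{2i\vartheta}\zeta(x)$. This forces $\vartheta/\pi\in\mathbb Z+Q\mathbb Z$, which holds for only countably many $\theta$.

For all other $\theta$, both $G$ and $G^{-1}$ are in $L^2$, and

$$\hat M_n(x)=G(x+nQ)\operatorname{diag}(e^{in\vartheta},e^{-in\vartheta})\,G(x)^{-1}.$$

By the Cauchy–Schwarz inequality and continuity of translations in $L^2$,

$$\|\operatorname{tr}\hat M_n-2\cos n\vartheta\|_{L^1}\to0\qquad\text{as }n\to\infty\text{ with }\|nQ\|\to0 .$$

Let $t_n(x)$ be the trace of the product without prefactors. By the first consequence, $g^{-n}t_n-2\cos n\vartheta$ also tends to zero in $L^1$. So the $n$th Fourier coefficient of $g^{-n}t_n$ tends to zero.

However, adding the top coefficients of the two diagonal entries shows that this coefficient has modulus

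$$g^{-n}\big|\hat d_n+g^2\mu\,e^{2\pi inQ}\hat d_{n-2}\big| .$$

By (B2), this tends to one. The contradiction excludes eigenvalues for all but countably many $\theta$.

## References

[1] D. V. Else, B. Bauer and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016).

[2] V. Khemani, A. Lazarides, R. Moessner and S. L. Sondhi, Phys. Rev. Lett. **116**, 250401 (2016).

[3] C. W. von Keyserlingk, V. Khemani and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016).

[4] A. Chandran and C. R. Laumann, Phys. Rev. X **7**, 031061 (2017).

[5] P. Liang, R. Fazio and S. Chesi, *Time crystals in the driven transverse field Ising model under quasiperiodic modulation*, arXiv:2011.07298.

[6] S. Jitomirskaya, Ann. Math. **150**, 1159 (1999).

[7] R. Han and W. Schlag, *Avila's acceleration via zeros of determinants, and applications to Schrödinger cocycles*, arXiv:2212.05988.

[8] C. Cedzich, J. Fillman and D. C. Ong, *Almost everything about the unitary almost Mathieu operator*, arXiv:2112.03216.

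[9] F. Yang, *Arithmetic spectral transition for the unitary almost Mathieu operator*, arXiv:2512.24616.

[10] S. Jitomirskaya and B. Simon, Commun. Math. Phys. **165**, 201 (1994).

[11] S. Jitomirskaya, W. Liu and L. Mi, *Sharp palindromic criterion for semi-uniform dynamical localization*, arXiv:2410.21700.

[12] B. Kloss, J. C. Halimeh, A. Lazarides and Y. Bar Lev, Nat. Commun. **14**, 3778 (2023).

[13] A. Avila, S. Jitomirskaya and C. Sadel, *Complex one-frequency cocycles*, arXiv:1306.1605.

[14] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).

[15] L. A. Coburn, Michigan Math. J. **13**, 285 (1966).

[16] A. Pressley and G. Segal, *Loop Groups* (Oxford University Press, 1986).

[17] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. IV.6.

[18] M. Herman, Comment. Math. Helv. **58**, 453 (1983).

[19] A. Avila, Acta Math. **215**, 1 (2015).

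[20] A. Avila, *KAM, Lyapunov exponents and the spectral dichotomy for typical one-frequency Schrödinger operators*, preprint (2023).

[21] L. H. Eliasson, Commun. Math. Phys. **146**, 447 (1992). For the discrete form see A. Avila and S. Jitomirskaya, arXiv:0805.1761, Theorem A.1.

[22] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 2.

[23] F. Delyon, J. Phys. A **20**, L21 (1987).

[24] A. Avila, S. Jitomirskaya and C. A. Marx, *Spectral theory of extended Harper's model and a question by Erdős and Szekeres*, arXiv:1602.05111.
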